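\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\BO}{\mathrm{BO}}
\newcommand{\BTop}{\mathrm{BTop}}
\newcommand{\BSpin}{\mathrm{BSpin}}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\im}{Im}

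\title{Stably exotic $4$-manifolds and a wedge of Eilenberg--MacLane spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kasprowski and Powell found a primary and a secondary obstruction to the existence of stably exotic $4$-manifolds with a given normal $1$-type, and showed that these are complete when the fifth twisted homology of the fundamental group vanishes. We give a short proof of their theorems, without spectral sequences or Pin bordism. Their classes turn out to be the first two obstructions to deforming a map to $K(\Z/2,1)\times K(\Z/2,2)$ into the wedge of the two factors.
\end{abstract}

\maketitle

\section{Introduction}

Call two closed, connected, smooth $4$-manifolds \emph{stably exotic} if adding the same number of $S^2\times S^2$ summands to both can make them homeomorphic, but can never make them diffeomorphic. By work of Gompf~\cite{Gom84}, such manifolds are nonorientable and have spin universal cover. Examples go back to Cappell and Shaneson~\cite{CS76}. Kreck~\cite{Kre84} used the $K3$ surface to construct them for every finitely presented group and every nontrivial orientation character.

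A $4$-manifold $M$ with stable normal bundle $\nu_M$ has \emph{normal $1$-type} $(\pi,w_1,w_2)$, where $w_i\in H^i(\pi;\Z/2)$, if some map $c\colon M\to B\pi$ is an isomorphism on $\pi_1$ and satisfies $c^*w_i=w_i(\nu_M)$. Kasprowski and Powell~\cite{KP25} asked which triples occur for stably exotic pairs. We give a new proof of their two main theorems, of which this is the first.

\begin{thmx}[Kasprowski--Powell]\label{thm:A}
Consider a triple $(\pi,w_1,w_2)$ with $\pi$ finitely presented and $w_1\neq0$.
\begin{enumerate}[(i)]
\item If it is the normal $1$-type of a stably exotic pair, then $w_1^3=w_1w_2$.
\item \emph{[Kreck]} If $w_2=w_1^2$, then it is the normal $1$-type of a stably exotic pair.
\item If $w_1^3=w_1w_2$ and the cohomological dimension of $\pi$ is at most $3$, then it is the normal $1$-type of a stably exotic pair.
\end{enumerate}
\end{thmx}

\subsection{The secondary obstruction}

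Put $K_n:=K(\Z/2,n)$, with fundamental class $\iota_n$, and let $F$ be the homotopy fibre of $\iota_1^3+\iota_1\iota_2\colon K_1\times K_2\to K_3$. The equation $w_1^3=w_1w_2$ says that $(w_1,w_2)$ has a lift $f\colon B\pi\to F$. For $y\in H^2(\pi;\Z/2)$ put
\[\Sq^2_{w_1,w_2}(y):=\Sq^2y+w_1\Sq^1y+w_2y.\]

\begin{thmx}[Kasprowski--Powell]\label{thm:B}
Let $(\pi,w_1,w_2)$ be as in Theorem~\ref{thm:A}.
\begin{enumerate}[(i)]
\item The only nonzero homotopy groups of $F$ are $\pi_1(F)\cong\Z/2$ and $\pi_2(F)\cong(\Z/2)[\Z/2]$, and its $k$-invariant is zero.
\item Let $p\colon\wt F\to F$ be the universal cover, and let $x_1,x_2\in H^2(\wt F;\Z/2)$ be the basis elements exchanged by the deck transformation. Exactly one class $\oo\in H^4(F;\Z/2)$ satisfies $p^*\oo=x_1x_2$ and $s^*\oo=0$ for all sections $s\colon K_1\to F$.
\item If $(\pi,w_1,w_2)$ is the normal $1$-type of a stably exotic pair, then $f^*\oo\in\im\Sq^2_{w_1,w_2}$ for every lift~$f$.
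\item Suppose that $H_5(\pi;\Z^{w_1})=0$. If $w_1^3=w_1w_2$ and $f^*\oo\in\im\Sq^2_{w_1,w_2}$ for some lift $f$, then $(\pi,w_1,w_2)$ is the normal $1$-type of a stably exotic pair.
\end{enumerate}
\end{thmx}

\begin{remark}
The hypothesis of (iv) is printed in \cite{KP25} as $H_5(\pi;\Z)=0$. It is used there as the vanishing of $H_5(\pi;\Omega_0^{\Spin})$, whose coefficients are twisted by $w_1$ under the conventions of that paper. We have made the twisting explicit. This reading is forced: Remark~\ref{rem:twist} shows that (iv) is false with untwisted coefficients.
\end{remark}

\subsection{The method and earlier work}

Both proofs start from the fact that stably exotic pairs exist exactly when $K3$ does not bound over the normal $1$-type. Kasprowski and Powell then determine a $d_3$ and a $d_4$ differential in a nonorientable version of Teichner's James spectral sequence; see \cite{Tei93} and \cite[Appendix~B]{GTV26}. For this they use formulae for $d_2$, the groups $\Omega_4^{\mathrm{Pin}^\pm}$, the integral homology of $K_2$, and a calculation of the fourth twisted bordism group of $\wt F$, including its extensions. We know of no other proof. The later paper \cite{KOPR26} applies Theorem~\ref{thm:A} to fillings of $3$-manifolds.

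We instead consider the map $(w_1,w_2+w_1^2)\colon B\pi\to K_1\times K_2$ given by the tangential Stiefel--Whitney classes, and try to deform it into $K_1\vee K_2$. If this is possible, then in a null-bordism of $K3$ the dual of $w_1$ would be a spin $4$-manifold of signature $\pm8$, contradicting Rokhlin's theorem. Conversely, if $K3$ does not bound, then we construct the deformation on the $4$-skeleton, cell by cell. This needs just one example, the rational elliptic surface, which handles the primary and the secondary obstruction together.

The comparison with the wedge is the new idea, and several other ingredients are borrowed. The reduction to $K3$ is due to Kreck~\cite{Kre84} and Teichner~\cite{Tei92}; it is \cite[Proposition~4.1]{KP25}, and we include a proof. Lemma~\ref{lem:rokhlin} adapts the argument of Kirby and Taylor~\cite[\S5]{KT90} that $K3$ is not a $\mathrm{Pin}^+$ boundary. Killing $K3$ by halving it and reversing the orientation of one half, as in Lemma~\ref{lem:pairing}, also occurs in \cite[\S6]{KP25}. Our use of homomorphisms to $\Q/\Z$ is an elementary form of Brown--Comenetz duality~\cite{BC76}. Lemma~\ref{lem:variation} follows the classical method of describing a $k$-invariant by a relation~\cite{Tho66}.

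\subsection*{Organisation of the paper}
Section~\ref{sec:bordism} sets up the bordism groups, and Section~\ref{sec:surgery} relates them to stable exotica. Section~\ref{sec:wedge} contains the main argument and the proof of Theorem~\ref{thm:A}. Section~\ref{sec:secondary} identifies $\oo$ and deduces Theorem~\ref{thm:B}.

\section{Twisted spin bordism}\label{sec:bordism}

Cohomology has $\Z/2$ coefficients unless others are shown, and $Y^k$ is the $k$-skeleton of a CW complex~$Y$. We use the following classical facts; see~\cite{KT90}. The groups $\Omega_n^{\Spin}$ for $n=0,\dots,4$ are $\Z$, $\Z/2$, $\Z/2$, $0$, $\Z$. In degrees $1$, $2$ and $4$ they are generated by the nonbounding circle $\eta$, by $\eta^2$, and by $K3$. The signature $\sigma(K3)$ is $\pm16$, and by Rokhlin's theorem $16$ divides the signature of every closed, smooth, spin $4$-manifold.

Let $X:=K_1\times K_2$, with $K_1=\RP^\infty$. For a space $Y$ \emph{over $X$}, that is, with a map to $X$, let $w\in H^1(Y)$ and $v\in H^2(Y)$ be the pullbacks of the fundamental classes. We regard $B\pi$ and $\BTop$ as spaces over $X$ with
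\[w=w_1,\qquad v=w_2+w_1^2,\]
and we map $\BO$ to $X$ through $\BTop$. The normal bundle then makes each manifold $M$ a space over $X$, with $w=w_1(TM)$ and $v=w_2(TM)$.

Let $B_Y\to\BO$ be the homotopy pullback of $Y\to X$. A \emph{$Y$-structure} on a smooth manifold $M$ is a lift of $\nu_M$ to $B_Y$. Equivalently, it is a map $c\colon M\to Y$ with a homotopy between the two resulting maps $M\to X$. In particular, structures can be carried along homotopies of $c$. Let $\Omega_n(Y)$ be the bordism group of closed $n$-manifolds with $Y$-structure.

These are the homotopy groups of the Thom spectrum of $B_Y$, so they form a homology theory on pairs of spaces over $X$. A null-homotopy of $Y\to X$ identifies $B_Y$ with $Y\times\BSpin$, and so $\Omega_*(Y)$ with $\Omega_*^{\Spin}(Y)$. Applying this to the cells of a CW complex gives
\begin{equation}\label{eq:cells}
\Omega_n(Y^k,Y^{k-1})\cong\bigoplus_{k\text{-cells }e}\Omega_{n-k}^{\Spin}.
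\end{equation}
We write $e\times P$ for the element $P$ of the summand indexed by $e$. Mapping $K3$ to a point gives a class $[K3]\in\Omega_4(Y)$.

\begin{lemma}\label{lem:one-skeleton}
Let $Y$ be a connected CW complex over $X$ with $w\neq0$. Then $\Omega_4(Y^1)$ is generated by $[K3]$, and $2[K3]=0$.
\end{lemma}

\begin{proof}
The map $\Omega_4(Y^0)\to\Omega_4(Y^1)$ is onto by \eqref{eq:cells}, as $\Omega_3^{\Spin}=0$. Structures over one vertex can be carried to any other. Carrying $K3$ round a loop on which $w$ is nonzero reverses its orientation, so $[K3]=-[K3]$.
\end{proof}

\section{Modified surgery and the \texorpdfstring{$K3$}{K3} surface}\label{sec:surgery}

Fix $(\pi,w_1,w_2)$ as in Theorem~\ref{thm:A} and let $Y=B\pi$. The fibre of $B_Y\to\BO$ is that of $Y\to X$, so its homotopy groups vanish in degrees at least $2$. The fibre $\BSpin$ of $B_Y\to Y$ is $3$-connected, so a structure $M\to B_Y$ is $2$-connected exactly when $c\colon M\to Y$ is an isomorphism on $\pi_1$. Such a structure is a \emph{normal $1$-smoothing}. Every $4$-manifold with normal $1$-type $(\pi,w_1,w_2)$ has one.

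\begin{theorem}[{Kreck \cite[Theorem~C]{Kre99}}]\label{thm:kreck}
Closed, connected, smooth $4$-manifolds with equal Euler characteristics and bordant normal $1$-smoothings are stably diffeomorphic.
\end{theorem}

\begin{proposition}\label{prop:K3}
The triple $(\pi,w_1,w_2)$ is the normal $1$-type of a stably exotic pair if and only if $[K3]\neq0\in\Omega_4(B\pi)$.
\end{proposition}

\begin{proof}
Suppose that $[K3]\neq0$. Build a $5$-dimensional handlebody $U$ from a finite presentation of $\pi$, attaching the $1$-handles so as to realise $w_1$ and framing the $2$-handles so as to realise $w_2$. Then $D:=\partial U$ has the given normal $1$-type. The manifold $D_k:=D\#k(S^2\times S^2)$ bounds $U\natural k(S^2\times D^3)$, which is obtained from its boundary by adding cells of dimension at least $3$. Every $Y$-structure on $D_k$ extends over these cells, so is null-bordant. On the other hand, $D_k\#K3$ has a structure representing $[K3]$. Hence $D\#K3$ and $D_{11}$ are not stably diffeomorphic. But Freedman's classification of simply connected $4$-manifolds~\cite{Fre82} and the nonorientability of $D$ give homeomorphisms
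\[D\#K3\cong D_3\#E_8\#E_8\cong D_3\#E_8\#\overline{E}_8\cong D_{11}.\]

Suppose now that $[K3]=0$. Using $\BTop$ in place of $\BO$ in the Thom spectra defines a second homology theory $\Omega_*^{\Top}$. As $\Top/\mathrm{O}$ is $2$-connected~\cite{KS77} and $\Omega_3^{\Spin}=0$, the map $\Omega_n(\mathrm{pt})\to\Omega_n^{\Top}(\mathrm{pt})$ is an isomorphism for $n\leq3$. So the theories agree on $(Y^k,Y^{k-1})$ in degrees at most $5$ when $k\geq2$. By induction and the five lemma, they agree on $(Y,Y^1)$ in degrees at most $4$. The kernel of $\Omega_4(Y)\to\Omega_4^{\Top}(Y)$ therefore lies in the image of $\Omega_4(Y^1)$, which is zero by Lemma~\ref{lem:one-skeleton}.

Let $M$ and $M'$ be stably homeomorphic, with the given normal $1$-type. After stabilising, choose a homeomorphism. Since $\BO\to X$ factors through $\BTop$, it transports a normal $1$-smoothing of $M$ to one of $M'$ with the same class in $\Omega_4^{\Top}(Y)$. The two classes then agree in $\Omega_4(Y)$, and $M$ and $M'$ are stably diffeomorphic by Theorem~\ref{thm:kreck}.
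\end{proof}

\section{Compressing into the wedge}\label{sec:wedge}

Let $V:=K_1\vee K_2\subseteq X$. A \emph{compression} of a CW complex $Y$ over $X$ is a deformation of $Y\to X$ into $V$. We view it as a lift $g\colon Y\to V$, after replacing $V\to X$ by a fibration, whose fibre we call $\Phi$. A compression induces a map $g_*\colon\Omega_4(Y)\to\Omega_4(V)$ taking $[K3]$ to $[K3]$. Both main theorems will follow from the next one.

\begin{theorem}\label{thm:wedge}
Let $Y$ be a connected CW complex over $X$ with $w\neq0$.
\begin{enumerate}[(i)]
\item If $Y$ has a compression, then $[K3]\neq0\in\Omega_4(Y)$. The same holds if $Y^4$ has a compression and $H_5(Y;\Z^w)=0$.
\item If $[K3]\neq0\in\Omega_4(Y)$, then $Y^4$ has a compression.
\end{enumerate}
\end{theorem}

To apply it we need the first homotopy groups of $\Phi$.

\begin{lemma}\label{lem:groups}
We have $\pi_1(V)\cong\Z/2$, $\pi_2(V)\cong(\Z/2)[\Z/2]$ and $\pi_3(V)\cong\Z/2$. The space $\Phi$ is simply connected, with $\pi_2(\Phi)\cong\pi_3(\Phi)\cong\Z/2$.
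\end{lemma}

\begin{proof}
The universal cover $\wt V$ is $S^\infty$ with two copies of $K_2$ attached, which the deck transformation exchanges. So $\wt V\simeq K_2\vee K_2$, and by the relative Hurewicz theorem
\[\pi_3(V)\cong\pi_4(K_2\times K_2,K_2\vee K_2)\cong H_4(K_2\wedge K_2;\Z)\cong\Z/2.\]
The map $\pi_*(V)\to\pi_*(X)$ is onto, so $\pi_*(\Phi)$ is its kernel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A} assuming Theorem~\ref{thm:wedge}]
We use Proposition~\ref{prop:K3}, and note that $wv=w_1^3+w_1w_2$.

For (i), the $4$-skeleton of $B\pi$ has a compression. As $wv$ vanishes on $V$, it vanishes on that skeleton, and hence on $B\pi$. For (ii), we have $v=0$, so $B\pi$ compresses into $K_1\subseteq V$.

For (iii), the primary obstruction to a compression is pulled back from a class in $H^3(X;\pi_2(\Phi))=H^3(X)$ that vanishes on $V$. Such a class is $0$ or $wv$, so this obstruction is zero. The others lie in the groups $H^{k+1}(\pi;\pi_k(\Phi))$ with $k\geq3$, which are zero by hypothesis.
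\end{proof}

\subsection{From a compression to nontriviality of \texorpdfstring{$K3$}{K3}}

\begin{lemma}\label{lem:rokhlin}
We have $[K3]\neq0\in\Omega_4(V)$.
\end{lemma}

\begin{proof}
Suppose that $c\colon W\to V$ is a null-bordism, with $\partial W=K3$ mapped to the wedge point. Its image lies in some $\RP^n\vee K_2$. The line bundle on this space classified by $w$ has a section that vanishes transversely along a hyperplane $\RP^{n-1}$ missing the wedge point, and nowhere else. Make $c$ transverse to the hyperplane. The section pulls back to a section of $\det TW$, whose zero set $N$ is a closed $4$-manifold in the interior of $W$. Let $\lambda$ be the normal line bundle of $N$.

The section orients $W\setminus N$. Its derivative is an isomorphism $\lambda\cong\det TW|_N=\lambda\otimes\det TN$, which orients $N$. Let $\wh N$ be the boundary of a tubular neighbourhood of $N$. At the point of $\wh N$ given by a normal vector $u$, the orientation of $W\setminus N$ is $u$ followed by the orientation of $N$. So the complement of the neighbourhood is an oriented bordism between $\pm K3$ and the double cover $\wh N$, with the orientation lifted from $N$. Thus $2\sigma(N)=\sigma(\wh N)=\pm16$.

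However, $N$ is orientable and $c(N)\subseteq\RP^n$, so $w_2(TN)=w_2(TW)|_N=c^*v|_N=0$. This contradicts Rokhlin's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wedge}~(i)]
The first statement is immediate from Lemma~\ref{lem:rokhlin}. For the second, the same lemma gives $[K3]\neq0\in\Omega_4(Y^4)$. Suppose that this class dies in $Y$. Then it equals $\partial z$ for some
\[z\in\Omega_5(Y,Y^4)\cong H_5(Y,Y^4;\Z^w).\]
The isomorphism, which comes from the Hurewicz and Thom theorems, is given by the fundamental class. The image of $z$ in $H_4(Y^4;\Z^w)$ is therefore zero, because $K3$ maps to a point. As $H_5(Y;\Z^w)=0$, this forces $z=0$, a contradiction.
\end{proof}

\subsection{From nontriviality of \texorpdfstring{$K3$}{K3} to a compression}

Since $\Phi$ lies over a point of $X$, we have $\Omega_*(\Phi)=\Omega_*^{\Spin}(\Phi)$. For $k\geq2$, define a bilinear pairing
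\[\pi_k(\Phi)\times\Omega_{4-k}^{\Spin}\to\Omega_4(V),\qquad
\beta\cdot P:=\big[S^k\times P\to S^k\xrightarrow{\beta}\Phi\to V\big].\]
It relates obstruction theory to bordism in two ways. Let $k\in\{2,3\}$, so that both groups being paired are $\Z/2$ and no signs arise, and let $g$ be a compression of $Y^k$.

First, let $e$ be a $(k+1)$-cell. Contracting $D^{k+1}\to X$ to the base point deforms $g|_{\partial e}$ to a map $S^k\to\Phi$. Its class $o_g(e)\in\pi_k(\Phi)$ is the obstruction to extending $g$ over $e$. The product of this deformation with $P$ is a bordism, which shows that
\begin{equation}\label{eq:obstruction}
g_*\partial(e\times P)=o_g(e)\cdot P.
\end{equation}

Second, choose $d(e)\in\pi_k(\Phi)$ for each $k$-cell $e$. Let $g'$ be a compression of $Y^k$ that agrees with $g$ on $Y^{k-1}$ and has difference cochain $d$. If $m\in\Omega_4(Y^k)$ has image $\sum e\times P_e$ in $\Omega_4(Y^k,Y^{k-1})$, then
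\begin{equation}\label{eq:difference}
g'_*(m)-g_*(m)=\sum_e d(e)\cdot P_e.
\end{equation}
Indeed, by transversality to the centres of the cells, $m$ is represented by $M_0\cup\bigsqcup_e(D^k\times P_e)$, where $M_0$ maps to $Y^{k-1}$ and $D^k\times P_e$ projects to $e$. The two $V$-structures agree on $M_0$. Their difference is therefore bordant to the union of the doubles of the $D^k\times P_e$, mapped by $g'$ on one half and by $g$ on the other. These doubles represent $d(e)\cdot P_e$.

\begin{lemma}\label{lem:pairing}
For $k=2,3$, the nonzero elements of $\pi_k(\Phi)$ and $\Omega_{4-k}^{\Spin}$ pair to $[K3]$.
\end{lemma}

\begin{proof}
Map $S^1\times S^2$ to $K_1\times K_2$ by the product of the generators. We first show that $[K3]=0$ in $\Omega_4(S^1\times S^2)$. The sphere $S^2=\{*\}\times S^2$ lies over $\{*\}\times K_2$, so an $S^2$-structure includes an orientation, and the signature is defined on $\Omega_4(S^2)$. By \eqref{eq:cells} there is an exact sequence
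\[\Omega_4^{\Spin}\to\Omega_4(S^2)\to\Omega_2^{\Spin}=\Z/2.\]
A generic pencil of cubics gives a map $q\colon\CP^2\#9\overline{\CP}{}^2\to S^2$ whose fibre is dual to $c_1$. So $q^*v=w_2$, and $q$ defines a class $m\in\Omega_4(S^2)$ of signature $-8$. Carrying it once round the $S^1$ factor reverses the orientation. This gives $m'\in\Omega_4(S^2)$ of signature $8$, equal to $m$ in $\Omega_4(S^1\times S^2)$. Neither $m$ nor $m'$ comes from $\Omega_4^{\Spin}$, so $m-m'$ does. Its signature is $-16$, so $m-m'=\pm[K3]$. Hence $[K3]$ dies in $S^1\times S^2$.

It follows that $[K3]=\partial(e\times P)$ in $\Omega_4(S^1\vee S^2)$, where $e$ is the $3$-cell and $P\in\Omega_2^{\Spin}$. Applying \eqref{eq:obstruction} to the evident compression of $S^1\vee S^2$, we get $[K3]=\beta\cdot P$ in $\Omega_4(V)$ for some $\beta\in\pi_2(\Phi)$. By Lemma~\ref{lem:rokhlin}, $\beta\neq0$ and $P=\eta^2$. This proves the case $k=2$.

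Taking a regular fibre is an isomorphism $\Omega_3^{\Spin}(S^2)\cong\Omega_1^{\Spin}$, which sends the Hopf map $h\colon S^3\to S^2$ to $\eta$. So $h$ is spin bordant to the projection $S^2\times\eta\to S^2$, and
\[(\beta\circ h)\cdot\eta=\beta\cdot\eta^2=[K3].\]
In particular $\beta\circ h$ is the nonzero element of $\pi_3(\Phi)$, which proves the case $k=3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wedge}~(ii)]
The class $[K3]$ has order two in both $\Omega_4(Y)$ and $\Omega_4(V)$. Since $\Q/\Z$ is injective, there are homomorphisms
\[\varphi\colon\Omega_4(Y)\to\Q/\Z\quad\text{and}\quad\psi\colon\Omega_4(V)\to\Q/\Z\]
taking $[K3]$ to $\frac12$. We also write $\varphi$ for its composite with $\Omega_4(Y^k)\to\Omega_4(Y)$. Say that a compression $g$ is \emph{matched on $Y^k$} if $\psi g_*=\varphi$ on $\Omega_4(Y^k)$. As $\Phi$ is simply connected, $Y^2$ has a compression, and this is matched on $Y^1$ by Lemma~\ref{lem:one-skeleton}. So it suffices to apply the following claim twice.

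\begin{claim}
Let $k\in\{2,3\}$. If $Y^k$ has a compression $g$ that is matched on $Y^{k-1}$, then $Y^{k+1}$ has a compression that is matched on $Y^k$.
\end{claim}

The homomorphism $\varphi-\psi g_*$ on $\Omega_4(Y^k)$ vanishes on the image of $\Omega_4(Y^{k-1})$. By exactness and the injectivity of $\Q/\Z$, it factors through a homomorphism $\chi\colon\Omega_4(Y^k,Y^{k-1})\to\Q/\Z$. By Lemma~\ref{lem:pairing}, for each $k$-cell $e$ there is $d(e)\in\pi_k(\Phi)$ with $\chi(e\times P)=\psi(d(e)\cdot P)$ for all $P$. Change $g$ by the cochain $d$. By \eqref{eq:difference}, the new compression $g'$ is matched on $Y^k$.

Now let $e$ be a $(k+1)$-cell, and let $P\in\Omega_{4-k}^{\Spin}$ be nonzero. The class $\partial(e\times P)$ dies in $Y$, so \eqref{eq:obstruction} gives
\[\psi(o_{g'}(e)\cdot P)=\psi g'_*\partial(e\times P)=\varphi(\partial(e\times P))=0.\]
By Lemma~\ref{lem:pairing}, $o_{g'}(e)=0$. Thus $g'$ extends over $Y^{k+1}$, which proves the claim and the theorem.
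\end{proof}

\section{Identifying the secondary obstruction}\label{sec:secondary}

It remains to express the existence of a compression of the $4$-skeleton in terms of $F$. The substitution $w=\iota_1$, $v=\iota_2+\iota_1^2$ is a self-equivalence of $K_1\times K_2$. It identifies $F$ with the homotopy fibre of $wv\colon X\to K_3$, and $\Sq^2_{w_1,w_2}$ with
\[\Theta:=\Sq^2+w\Sq^1+(v+w^2).\]
Representing $wv$ by a map $(X,V)\to(K_3,*)$ gives a map $j\colon V\to F$ over $X$.

\begin{lemma}\label{lem:postnikov}
The map $j$ is an isomorphism on $\pi_1$ and $\pi_2$, and $\pi_i(F)=0$ for $i\geq3$.
\end{lemma}

\begin{proof}
The map $\pi_3(X,V)\to\pi_3(K_3)$ is onto, since $wv$ is nonzero on the $3$-cell of $S^1\times S^2$. Its domain is $\pi_2(\Phi)\cong\Z/2$, so it is an isomorphism. Now compare the long exact sequences of $\Phi\to V\to X$ and $K_2\to F\to X$.
\end{proof}

Thus the homotopy fibre of $j$ is $2$-connected, with third homotopy group $\pi_3(V)\cong\Z/2$. We \emph{define} $\oo\in H^4(F)$ to be the primary obstruction to a section of $j$. A map $f\colon Y\to F$ then lifts to $V$ over $Y^4$, up to homotopy, if and only if $f^*\oo=0$. The class $\oo$ is the image of the generator of $H^4(F,V)\cong\Z/2$, so it generates the kernel of $j^*$ on $H^4(F)$. Also, $j^*$ is injective on $H^3(F)$.

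\begin{lemma}\label{lem:variation}
Let $Y$ be a CW complex over $X$ that lifts to $F$. As $f$ ranges over the lifts, $f^*\oo$ ranges over exactly one coset of $\Theta(H^2(Y))$ in $H^4(Y)$. Moreover, $\oo$ is nonzero on the fibre $K_2$ of $F\to X$.
\end{lemma}

\begin{proof}
Use a mapping cylinder to regard $F$ as a subspace of $X$. The null-homotopy of $wv$ on $F$ defines a class $\kappa\in H^3(X,F)$ that maps to $wv\in H^3(X)$. By the Cartan formula,
\[\Theta(wv)=(wv^2+w^2\Sq^1v)+(w^3v+w^2\Sq^1v)+(wv^2+w^3v)=0.\]
Hence $\Theta\kappa=\delta\oo'$ for some $\oo'\in H^4(F)$. Since $H^4(X)\to H^4(V)$ is onto, we may arrange that $j^*\oo'=0$.

Two lifts $f_0,f_1$ along the principal $K_2$-fibration $F\to X$ differ by a class $y\in H^2(Y)$, and for fixed $f_0$ every $y$ occurs. They define a map $H\colon(Y\times I,Y\times\partial I)\to(X,F)$ with $H^*\kappa=y\times\epsilon$, where $\epsilon$ generates $H^1(I,\partial I)$. Therefore
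\[(f_0^*\oo'+f_1^*\oo')\times\epsilon=H^*\delta\oo'=\Theta(y\times\epsilon)=\Theta(y)\times\epsilon,\]
that is, $f_1^*\oo'=f_0^*\oo'+\Theta(y)$. Taking $f_0$ constant and $f_1$ the inclusion of the fibre shows that $\oo'$ restricts to $\iota_2^2\neq0$ on $K_2$. So $\oo'$ is a nonzero element of $\ker j^*$, and $\oo'=\oo$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The homotopy groups in (i) are given by Lemmas~\ref{lem:groups} and~\ref{lem:postnikov}. The $k$-invariant vanishes because $j|_{K_1}$ is a section of $F\to K_1$.

For (ii), Lemma~\ref{lem:postnikov} identifies $\wt V\to\wt F$ with the inclusion $K_2\vee K_2\to K_2\times K_2$, and $x_1,x_2$ with the two fundamental classes. The class $p^*\oo$ vanishes on the wedge. It is nonzero by Lemma~\ref{lem:variation}, because the inclusion of the fibre $K_2\to F$ factors through $p$. So $p^*\oo=x_1x_2$.

For a section $s$, the relation $wv=0$ forces $s^*v=0$ in $H^*(K_1)=(\Z/2)[w]$. So up to homotopy $s$ and $j|_{K_1}$ lift the same map to $X$. On $K_1$ we have $\Theta(w^2)=w^4+0+w^4=0$, and Lemma~\ref{lem:variation} gives $s^*\oo=(j|_{K_1})^*\oo=0$.

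For uniqueness, the Gysin sequence shows that the kernel of $p^*$ on $H^4(F)$ is $wH^3(F)$. The group $H^3(F)$ injects into $H^3(V)$, so it is spanned by $w^3$ and $\Sq^1v$. On $F$ we have $w\Sq^1v=\Sq^1(wv)+w^2v=0$. So the kernel is spanned by $w^4$, and $s^*w^4\neq0$. This proves (ii).

Finally let $Y=B\pi$. We show that $Y^4$ has a compression if and only if some lift $f\colon Y\to F$ has $f^*\oo=0$. Such a lift gives a compression by the definition of $\oo$. Conversely, if $g$ is a compression of $Y^4$, then $jg$ extends to a lift $f$ on $Y$, because $\pi_i(K_2)=0$ for $i\geq4$. The class $f^*\oo$ vanishes on $Y^4$, and hence on $Y$.

By Lemma~\ref{lem:variation}, then, $Y^4$ has a compression if and only if $wv=0$ and $f^*\oo\in\im\Theta$ for one, equivalently every, lift $f$. Parts (iii) and (iv) now follow from Theorem~\ref{thm:wedge} and Proposition~\ref{prop:K3}.
\end{proof}

We end with the example announced in the introduction. Nothing above depends on it.

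\begin{remark}\label{rem:twist}
The coefficients in Theorem~\ref{thm:B}~(iv) have to be twisted. In the notation of Lemma~\ref{lem:pairing}, let $\gamma:=\beta\circ h\circ\Sigma h\in\pi_4(\Phi)$. The regular fibre of $\Sigma h$ is again $\eta$, so $\gamma\cdot[\mathrm{pt}]=(\beta\circ h)\cdot\eta=[K3]$. Hence $K3$ has a connected null-bordism $W$ over $V\cup_\gamma e^5$. It is nonorientable, since $\sigma(K3)\neq0$. The finite complex $Y:=W/\partial W$ maps to $V\cup_\gamma e^5$, so $Y^4$ has a compression. It also has $w\neq0$, $H_5(Y;\Z)=0$, and $[K3]=0\in\Omega_4(Y)$.

By the finite form of the Kan--Thurston theorem~\cite{BDH80,Mau81}, there is a finite aspherical complex $B\pi$ with an acyclic map to $Y$. This map induces a homology equivalence of Thom spectra, so $B\pi$ inherits all four properties. Thus $H_5(\pi;\Z)=0$ and both obstructions vanish, yet by Proposition~\ref{prop:K3} there is no stably exotic pair with normal $1$-type $(\pi,w,v+w^2)$.
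\end{remark}

\begin{thebibliography}{KOPR26}

\bibitem[BDH80]{BDH80} G.~Baumslag, E.~Dyer and A.~Heller, \emph{The topology of discrete groups}, J. Pure Appl. Algebra \textbf{16} (1980), 1--47.

\bibitem[BC76]{BC76} E.~H. Brown, Jr. and M.~Comenetz, \emph{Pontrjagin duality for generalized homology and cohomology theories}, Amer. J. Math. \textbf{98} (1976), 1--27.

\bibitem[CS76]{CS76} S.~E. Cappell and J.~L. Shaneson, \emph{Some new four-manifolds}, Ann. of Math. \textbf{104} (1976), 61--72.

\bibitem[Fre82]{Fre82} M.~H. Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. \textbf{17} (1982), 357--453.

\bibitem[GTV26]{GTV26} D.~Galvin, P.~Teichner and S.~Vesel\'a, \emph{Geometric obstructions for $\xi$-fillings of $3$-manifolds}, arXiv:2601.09650.

\bibitem[Gom84]{Gom84} R.~E. Gompf, \emph{Stable diffeomorphism of compact $4$-manifolds}, Topology Appl. \textbf{18} (1984), 115--120.

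\bibitem[KOPR26]{KOPR26} D.~Kasprowski, P.~Orson, M.~Powell and A.~Ray, \emph{Stably exotic fillings of $3$-manifolds}, arXiv:2608.23523.

\bibitem[KP25]{KP25} D.~Kasprowski and M.~Powell, \emph{Stably exotic $4$-manifolds}, arXiv:2508.10499.

\bibitem[KS77]{KS77} R.~C. Kirby and L.~C. Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Ann. of Math. Stud. 88, Princeton University Press, 1977.

\bibitem[KT90]{KT90} R.~C. Kirby and L.~R. Taylor, \emph{Pin structures on low-dimensional manifolds}, Geometry of low-dimensional manifolds 2, London Math. Soc. Lecture Note Ser. 151, 1990, 177--242.

\bibitem[Kre84]{Kre84} M.~Kreck, \emph{Some closed $4$-manifolds with exotic differentiable structure}, Algebraic topology, Aarhus 1982, Lecture Notes in Math. 1051, Springer, 1984, 246--262.

\bibitem[Kre99]{Kre99} M.~Kreck, \emph{Surgery and duality}, Ann. of Math. \textbf{149} (1999), 707--754.

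\bibitem[Mau81]{Mau81} C.~R.~F. Maunder, \emph{A short proof of a theorem of Kan and Thurston}, Bull. London Math. Soc. \textbf{13} (1981), 325--327.

\bibitem[Tei92]{Tei92} P.~Teichner, \emph{Topological four-manifolds with finite fundamental group}, PhD thesis, Mainz, 1992.

\bibitem[Tei93]{Tei93} P.~Teichner, \emph{On the signature of four-manifolds with universal covering spin}, Math. Ann. \textbf{295} (1993), 745--759.

\bibitem[Tho66]{Tho66} E.~Thomas, \emph{Seminar on fiber spaces}, Lecture Notes in Math. 13, Springer, 1966.

\end{thebibliography}

\end{document}
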